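\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hil}{\mathcal H}

\begin{document}

\title[Strong limits and graph products]{Strong Limits and Graph Product Limits \\ of Thompson's Group \(F\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every free group of finite rank at least 2 is a strong limit of Thompson's group \(F\). That is, \(F\) has generating tuples along which the norm of each noncommutative polynomial in the regular representation converges to its norm for the free group. The convergence is uniform over all operator coefficients. We also determine which graph products are limits of \(F\). Among them are \(F*F\) and all directly indecomposable non-abelian right-angled Artin groups.
\end{abstract}

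\maketitle

\section{Introduction}

Let \(\Phi_k\) be the free group on \(x_1,\dots,x_k\). A \(k\)-marking of a group is an epimorphism from \(\Phi_k\) onto it, and the relations of the marking are the elements of the kernel. A marked group \(G\) is a \emph{limit of \(F\)} if, for every \(R\), some marking of Thompson's group \(F\) has the same relations of length at most \(R\) as \(G\). This does not depend on the marking of \(G\) (\cite{CG}, \cite[Lemma 2.1]{BE}). If homomorphisms to \(F\) are allowed in place of epimorphisms, we say that \(G\) is a \emph{limit of subgroups of \(F\)}.

Akhmedov, Stein and Taback \cite{AST} proved that \(\Phi_k\) is a limit of \(F\) for \(k\ge3\), and Brin \cite{Brin} proved it for \(k=2\). The question was asked by Sapir. Behind it lay the free-like groups of \cite{OS}, whose Cayley graphs must resemble the tree in their expansion as well as in their balls. Expansion was out of reach while the amenability of \(F\) was open.

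It is now known that \(F\) is not amenable \cite{OpenAI}; see \cite{KL} for an exposition. So one can ask whether markings of \(F\) approximate the whole reduced \(C^*\)-algebra of the free group. They do. We write \(\lambda\) for the regular representation of any group.

\begin{thm}\label{STRONG}
Let \(k\ge2\), \(d\ge1\) and \(\epsilon>0\). There is a \(k\)-marking \(\rho\) of \(F\) such that for every family \((c_w)\) of bounded operators on any Hilbert space, indexed by the \(w\in\Phi_k\) with \(|w|\le d\),
\[
(1-\epsilon)\Bigl\|\sum_w c_w\otimes\lambda(w)\Bigr\|
\le\Bigl\|\sum_w c_w\otimes\lambda(\rho(w))\Bigr\|
\le(1+\epsilon)\Bigl\|\sum_w c_w\otimes\lambda(w)\Bigr\|.
\]
\end{thm}

With scalar coefficients this gives strong convergence, which Haagerup and Thorbj{\o}rnsen \cite{HT} established for random matrices. For matrices it cannot be uniform in the coefficients. If \(U_1,\dots,U_k\) are unitary matrices, then \(\sum\overline{U_i}\otimes U_i\) plus its adjoint has norm \(2k\), while \(\sum\overline{U_i}\otimes\lambda(x_i)\) plus its adjoint has norm \(2\sqrt{2k-1}\).

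The closest analytic result for \(F\) is the theorem of Bruce and Geffen \cite{BG} that its reduced \(C^*\)-algebra is selfless. That theorem supplies approximately free unitaries in the algebra. In Theorem \ref{STRONG} the unitaries are elements of \(F\), a group with no free subgroup of rank 2, and they generate it.

Our second result concerns limits that are not free. Let \(\Gamma\) be a finite simple graph with a group \(G_v\) at each vertex. The \emph{graph product} is the quotient of the free product of the \(G_v\) in which groups at adjacent vertices commute.

\begin{thm}\label{GRAPH}
Let \(\Gamma\) have at least two vertices, and let the \(G_v\) be non-trivial and finitely generated. The graph product is a limit of \(F\) if and only if the complement of \(\Gamma\) is connected and every \(G_v\) is a limit of subgroups of \(F\).
\end{thm}

Thus a right-angled Artin group is a limit of \(F\) exactly when it is non-abelian and directly indecomposable. The free product \(\Z*\Z\) is the case treated in \cite{Brin}. The groups \(F*\Z\) and \(F*F\) are also limits of \(F\). This contrasts with Zarzycki's theorem \cite{Z} that no free product \(F*G\) with \(G\ne1\) is a limit of markings that keep the standard generators of \(F\) fixed.

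We do not classify all limits of \(F\). Nor do we decide whether Theorem \ref{STRONG} extends to the groups of Theorem \ref{GRAPH}.

Both proofs prescribe the generators on the middle of the interval and then adjust one of them near \(0\) so that they generate \(F\). Generation is checked by translating a subgroup supported on a short interval, a method that \cite{Brin} credits to Bleak and Wassink. Storing group elements at separate places along an orbit goes back to \cite{NN}. Chains of overlapping intervals are used for right-angled Artin groups in \cite{BKK}.

For Theorem \ref{STRONG} we use random lifts of graphs as in \cite{BL}, but with labels in \(F\), and the stationary non-backtracking walk of \cite{AHL}. Wreath products and forests serve as a substitute for free subgroups in \cite{MO}, which is related in spirit.

Section \ref{Outline} describes the constructions and states what they achieve. Section \ref{Details} verifies those statements. Apart from non-amenability, the facts we need about \(F\) come from \cite{CFP} and \cite{BS}.

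\section{Outline}\label{Outline}

We let \(F\) act on \([0,1]\) on the right, and we compose all maps of intervals from left to right. A \emph{dyadic map} is an increasing piecewise linear homeomorphism between closed intervals with dyadic endpoints, having finitely many breakpoints, all dyadic, and slopes that are powers of 2. The support of an element is the set of points it moves. For a closed interval \(W\) with dyadic endpoints, \(F_W\) is the group of elements of \(F\) supported in \(W\).

We use four facts.
\begin{itemize}
\item[(F1)] There is a dyadic map between any two closed intervals with dyadic endpoints \cite[Lemma 4.2]{CFP}. Hence \(F_W\cong F\), and dyadic maps are uniformly dense in the increasing homeomorphisms between two such intervals.
\item[(F2)] The base 2 logarithms of the slopes at \(0\) and \(1\) identify \(F/F'\) with \(\Z^2\). Thus \(F'\) consists of the elements with support in a compact subset of \((0,1)\). It lies in every non-trivial normal subgroup of \(F\) \cite[Section 4]{CFP}.
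\item[(F3)] The group \(F\) has no free subgroup of rank 2 and satisfies no law \cite{BS}.
\item[(F4)] Fix generators \(\sigma,\tau\) of \(F\). There is a \(\kappa>0\) such that
\[\|\sigma\nu-\nu\|_1+\|\tau\nu-\nu\|_1\ge\kappa\]
for every finitely supported probability measure \(\nu\) on a set on which \(F\) acts freely. This is non-amenability \cite{OpenAI} in Reiter's form, applied to each orbit.
\end{itemize}

\subsection{Getting generators}

The next lemma lets us obtain generators while knowing almost nothing about their behavior away from \(0\).

\begin{lemma}\label{GenLem}
Let \(0<q<p<1\), and let \(a,b\in F\). Suppose that \(a\) fixes \(p\) and moves every point of \((0,p)\) to the right, and that \(b\) is the identity on \([0,q]\). Then there is a \(u\in F\), with support in a compact subset of \((0,q)\), that has the following property. Every subgroup \(H\le F\) that contains \(a\) and \(bu\) and has no global fixed point in \((0,1)\) contains \(F'\).
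\end{lemma}

\begin{proof}
By (F3) there is a non-trivial reduced word \(w\) in two letters for which \(w(b,a^{-1}ba)=1\). Taking its commutator with a suitable letter, we may assume that \(w\) lies in the commutator subgroup of the free group.

Choose a dyadic \(s>0\) with \(sa^2<q\), and put \(W=[s,sa]\). For \(f\in F_W\) let \(f^{(j)}=a^jfa^{-j}\), which is supported in \(Wa^{-j}\). By (F3) there are \(f_0,f_1\in F_W\) with \(w(f_0,f_1)\ne1\). Let \(f_3\) and \(f_5\) generate \(F_W\), and let \(f_j=1\) for all other integers \(j\). Put
\[u=\prod_j f_j^{(j)},\qquad\text{so that}\qquad a^{-1}ua=\prod_j f_{j+1}^{(j)}.\]

Both \(u\) and \(a^{-1}ua\) are supported in \([0,q]\), while \(b\) and \(a^{-1}ba\) are supported in \([q,1]\). For \(j\ne0\), one of \(f_j\) and \(f_{j+1}\) is trivial, so \(w(f_j,f_{j+1})=1\). Therefore
\[w(bu,\,a^{-1}bua)=w(f_0,f_1),\]
and \(N=H\cap F_W\) is non-trivial. If \(f\in N\), then conjugating \(f^{(j)}\) by \((bu)^{\pm1}\) has the effect of conjugating \(f\) by \(f_j^{\pm1}\), for \(j=3,5\). So \(N\) is normal in \(F_W\).

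Call an open interval \emph{full} if \(H\) contains every element of \(F\) supported in a compact subset of it. By (F2) the interior of \(W\) is full, and so are its translates under \(H\).

We claim that these translates cover \((0,1)\). The set \(C\) of uncovered points is \(H\)-invariant, and \(C\cap(0,p)\) lies in the \(a\)-orbit of \(s\), which has no accumulation point in \((0,p)\). The infimum of an \(H\)-orbit is a global fixed point, so every orbit in \((0,1)\) meets \((0,p)\). If \(C\) is not empty, it therefore contains the whole \(a\)-orbit of \(s\) and accumulates at \(p\). It then accumulates at a translate of \(p\) in \((0,p)\), which is impossible.

Finally, the union of two overlapping full intervals \(U\) and \(V\) is full. Indeed, an element supported in a compact subset of \(U\cup V\) can be conjugated, by an element supported in a compact subset of \(V\), to one supported in a compact subset of \(U\), unless \(U\subseteq V\) already. By compactness \((0,1)\) is full, and so \(F'\le H\).
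\end{proof}

\subsection{Avoiding relations}\label{Chains}

Suppose now that the complement of \(\Gamma\) is connected, that \(\Gamma\) has at least two vertices, and that each \(G_v\) is a non-trivial finitely generated subgroup of \(F\). Let \(G\) be the graph product.

Call two vertices \emph{opposed} if they are distinct and not adjacent. We let \(G\) act on a chain of intervals in which only neighbors overlap. Each interval carries an action of one vertex group, and neighbors belong to opposed vertices. The defining relations of \(G\) then hold because of disjoint supports. A given non-trivial element is kept alive by arranging that it pass a point from one interval to the next along part of the chain. Together with Lemma \ref{GenLem} this gives the following.

\begin{prop}\label{CHAIN}
For every finite set of non-trivial elements of \(G\), there is an epimorphism \(G\to F\) that kills none of them.
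\end{prop}

Theorem \ref{GRAPH} is deduced from this in Section \ref{GraphDetails}.

\subsection{Avoiding cycles}

For Theorem \ref{STRONG} it is not enough to avoid short relations. Long relations cannot be avoided, so we make them scarce.

Given a marking \(\rho\) of a group, let \(X_\rho\) be the Cayley graph. It has an edge labeled \(i\) from \(g\) to \(g\rho(x_i)\) for every \(g\) and \(i\). The \emph{cycle rank} of a finite graph is the number of edges, minus the number of vertices, plus the number of components. We say that \(\rho\) is \emph{\(\delta\)-thin} if every finite subgraph of \(X_\rho\) with \(n\) vertices has cycle rank at most \(\delta n\).

Applying the definition to a cycle shows that a \(\delta\)-thin marking has no non-trivial relation of length less than \(1/\delta\). It also shows that at least \((2k-2-2\delta)|A|\) edges leave any finite set \(A\) of vertices. What matters here is that thinness controls every norm.

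\begin{prop}\label{NORMS}
Let \(\rho\) be a \(\delta\)-thin \(k\)-marking of a group. Let \(B\) be the number of \(w\in\Phi_k\) with \(|w|\le d\), and for operators \(c_w\) indexed by these \(w\) put
\[T=\sum c_w\otimes\lambda(w),\qquad T_\rho=\sum c_w\otimes\lambda(\rho(w)).\]
\begin{enumerate}
\item[(i)] We have \(\|T_\rho\|\le(1+2dB^2\delta)\|T\|\).
\item[(ii)] If \(M\) is a positive integer with \(2M+d<1/\delta\), then
\[\|T_\rho\|\ge(1-2kdB^2/M)\|T\|.\]
\end{enumerate}
\end{prop}

Given \(d\) and \(\epsilon\), we can choose first \(M\) large and then \(\delta\) small. So Theorem \ref{STRONG} follows once \(F\) has \(\delta\)-thin \(k\)-markings for every \(\delta>0\).

\subsection{The generators themselves}\label{Gens}

Fix \(k\ge2\) and \(\delta>0\). Choose integers \(L\ge2/\delta\) and \(R\ge\max(L,2)\) with
\begin{equation}\label{Params}
8\sqrt{L/R}\le\kappa/24,\qquad\text{and put}\qquad\eta=\kappa/48.
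\end{equation}

Let \(Q\) be a free nilpotent quotient of \(\Phi_k\) in which no non-trivial word of length at most \(2R\) dies. We use the same names for words and for their images in \(Q\). Since \(Q\) is torsion-free and nilpotent, it has a bi-invariant linear order, and we may assume that \(x_1>1\). Since \(Q\) is amenable, it has a non-empty finite subset \(\Omega\) with
\begin{equation}\label{Folner}
|\Omega w\mathbin{\triangle}\Omega|\le\eta|\Omega|\qquad\text{whenever } |w|\le R.
\end{equation}
Let \(\Omega^+=\{\omega w:\omega\in\Omega,\ |w|\le R\}\). An \emph{edge of \(\Omega^+\)} is a pair \((\omega,i)\) with \(\omega\) and \(\omega x_i\) in \(\Omega^+\).

Let \(S=\{\sigma^{\pm1},\tau^{\pm1}\}\). A \emph{labeling} is a function \(\theta\) from the edges of \(\Omega^+\) to \(S\cup\{1\}\). Put any linear order on the finite set \(\Theta\) of all labelings, and order \(\Theta\times\Omega^+\) lexicographically. Choose pairwise disjoint closed intervals \(J_{\theta,\omega}\subset(\frac12,\frac34)\) with dyadic endpoints, arranged in this order. Choose dyadic maps \(j_{\theta,\omega}:[0,1]\to J_{\theta,\omega}\).

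We require of the marking \(\rho\) that
\begin{equation}\label{Rule}
j_{\theta,\omega}\,\rho(x_i)=\theta(\omega,i)\,j_{\theta,\omega x_i}
\end{equation}
for every labeling \(\theta\) and every edge \((\omega,i)\) of \(\Omega^+\). In words, \(\rho(x_i)\) carries each interval to the next one along the edge and twists it by the label of that edge.

\begin{prop}\label{THIN}
The following hold.
\begin{enumerate}
\item[(i)] There is a \(k\)-marking \(\rho\) of \(F\) that satisfies \eqref{Rule}.
\item[(ii)] Every \(k\)-marking of \(F\) that satisfies \eqref{Rule} is \(\delta\)-thin.
\end{enumerate}
\end{prop}

The idea of (ii) is as follows. A finite subgraph with too many cycles carries a reversible random walk that branches often. For a sparse random labeling, the twist picked up by a long path of this walk is nearly independent of where the path starts. By reversibility it is also nearly independent of where the path ends. The two statements together produce an almost invariant measure, against (F4). The labeling that does this depends on the subgraph, which is why we built all of them into \(\rho\).

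\section{Details}\label{Details}

\subsection{Proposition \ref{CHAIN} and Theorem \ref{GRAPH}}\label{GraphDetails}

A \emph{syllable} is a non-trivial element of a vertex group. A product of syllables is \emph{reduced} if between any two syllables at the same vertex there is one at a vertex opposed to it. Any product of elements of vertex groups can be made reduced by deleting trivial terms, multiplying neighboring terms at the same vertex, and exchanging neighboring terms at adjacent vertices. In any graph product a non-empty reduced product is non-trivial \cite{Green}.

\subsubsection{The chain}

We keep the hypotheses of Section \ref{Chains}. Each \(G_v\) has an epimorphism \(\chi_v\) onto \(\Z\). To see this, let \(t\) be the infimum of the supports of a finite generating set. Then \(G_v\) fixes \(t\), and the logarithm of the slope to the right of \(t\) is a non-trivial homomorphism to \(\Z\).

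Write each of the given elements as a reduced product \(h_1\cdots h_m\). Its \emph{thread} is the following subsequence. Start with \(h_1\). After each chosen syllable, choose the first later one whose vertex is not adjacent to the vertex of the chosen one, and stop when there is none. Since the product is reduced, consecutive syllables of the thread are at opposed vertices.

The complement of \(\Gamma\) is connected, so there is a sequence of syllables \(g_1,\dots,g_n\), at vertices \(v_1,\dots,v_n\), with these properties:
\begin{itemize}
\item consecutive vertices are opposed, and \(v_1\ne v_n\);
\item each thread occurs as a run of consecutive terms among \(g_2,\dots,g_{n-1}\).
\end{itemize}
Choose dyadic numbers
\[0=l_1<l_2<p_1<r_1<l_3<p_2<r_2<\dots<l_n<p_{n-1}<r_{n-1}<r_n=1,\]
and put \(I_i=[l_i,r_i]\). Only consecutive intervals meet, and \(p_i\) lies in \(I_i\) and \(I_{i+1}\) and in no other.

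For \(1<i<n\) there is an embedding \(\psi_i:G_{v_i}\to F_{I_i}\) such that \(\psi_i(g_i)\) takes \(p_{i-1}\) to \(p_i\). Indeed, after conjugating \(G_{v_i}\) by \(t\mapsto1-t\) if necessary, \(g_i\) moves some dyadic \(t\) to the right. We then conjugate by a dyadic map \([0,1]\to I_i\) that takes \(t\) to \(p_{i-1}\) and \(tg_i\) to \(p_i\).

For \(i=1,n\), choose \(c_i\in F_{I_i}\) moving all interior points of \(I_i\) to the right, where \(c_1\) has slope \(2\) at \(0\) and \(c_n\) has slope \(\frac12\) at \(1\). Put \(\psi_i(h)=c_i^{\chi_{v_i}(h)}\).

For \(h\in G_v\), let \(\rho_0(h)\) be the product of the \(\psi_i(h)\) over all \(i\) with \(v_i=v\). Intervals at equal or adjacent vertices are disjoint, so this defines a homomorphism \(\rho_0:G\to F\).

\subsubsection{Making it onto}

Let \(a\) and \(b\) be the images under \(\rho_0\) of elements of \(G_{v_1}\) and \(G_{v_2}\) on which \(\chi_{v_1}\) and \(\chi_{v_2}\) take the value 1. Lemma \ref{GenLem} applies with \(p=r_1\) and \(q=l_2\), and gives an element \(u\). It commutes with \(\rho_0(G_v)\) for all \(v\ne v_1\), and \(v_1\) is not adjacent to \(v_2\). So we obtain a homomorphism \(\rho:G\to F\) by putting
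\[\rho(h)=\rho_0(h)\,u^{\chi_{v_2}(h)}\quad\text{for } h\in G_{v_2},\]
and \(\rho=\rho_0\) on the other vertex groups.

The image has no global fixed point in \((0,1)\). The points of \((0,r_1)\) are moved by \(a\), those of \([p_{i-1},p_i)\) are moved by \(\rho(g_i)\) for \(1<i<n\), and those of \((l_n,1)\) are moved by \(\rho(G_{v_n})\). Hence the image contains \(F'\). Since \(v_1\ne v_n\), the image contains elements whose logarithmic slopes at \(0\) and \(1\) are \((1,0)\) and \((0,-1)\). By (F2), \(\rho\) is onto.

\subsubsection{The given elements survive}

Suppose that the thread of \(h_1\cdots h_m\) is \(g_\alpha,\dots,g_\beta\). We follow the point \(p_{\alpha-1}\), noting that \(u\) fixes all the \(p_i\). The thread syllable \(g_i\) takes \(p_{i-1}\) to \(p_i\). The syllables that follow it, up to the next thread syllable or the end of the product, are at vertices adjacent to \(v_i\). These vertices differ from \(v_i\) and from \(v_{i+1}\), so the syllables fix \(p_i\).

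Thus \(\rho(h_1\cdots h_m)\) takes \(p_{\alpha-1}\) to \(p_\beta\), and is not trivial. This proves Proposition \ref{CHAIN}.

\subsubsection{End of the proof of Theorem \ref{GRAPH}}

Mark the graph product \(G\) by the union of finite generating sets of the \(G_v\).

Suppose that \(G\) is a limit of \(F\). Restricting the markings shows that each \(G_v\) is a limit of subgroups of \(F\). If the complement of \(\Gamma\) were disconnected, the generators of \(G\) would fall into two sets that commute with each other, each containing a non-trivial element. A nearby marking of \(F\) would show that \(F\) is generated by two commuting non-trivial subgroups. Both would be normal and would contain \(F'\), which is impossible because \(F'\) is not abelian.

Conversely, assume the two conditions, and let \(R\ge1\). Replace each \(G_v\) by a marked subgroup of \(F\) with the same relations of length at most \(R\), and let \(H\) be the resulting graph product. When a word of length at most \(R\) is brought to reduced form, the only questions that arise are whether certain words of length at most \(R\) are trivial in a vertex group. So \(G\) and \(H\) have the same relations of length at most \(R\). Apply Proposition \ref{CHAIN} to the non-trivial elements of \(H\) of length at most \(R\). The result is a marking of \(F\) with the same relations of length at most \(R\) as \(G\).

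\subsection{Proposition \ref{NORMS}}

Let the \(c_w\) act on \(\Hil\). We realize \(T_\rho\) on square summable \(\Hil\)-valued functions on the group by
\[(T_\rho\xi)(g)=\sum_w c_w\,\xi(g\rho(w)).\]
Then \(T\) is the case in which \(\rho\) is the identity of \(\Phi_k\). Evaluating \(T\) on functions supported at one point shows that \(\|c_w\|\le\|T\|\) for all \(w\).

\subsubsection{The cost of deleting edges}

The following applies to any marking \(\rho\), including the identity. Let \(\xi\) and \(\zeta\) be finitely supported unit vectors. We have
\begin{equation}\label{Terms}
\langle T_\rho\xi,\zeta\rangle=\sum_{g,w}\bigl\langle c_w\,\xi(g\rho(w)),\zeta(g)\bigr\rangle.
\end{equation}
To the term \((g,w)\) we attach the path in \(X_\rho\) that starts at \(g\) and spells the reduced word \(w\). Put
\[\Psi(g)=\sum_{|w|\le d}\bigl(\|\xi(g\rho(w))\|^2+\|\zeta(g\rho(w))\|^2\bigr),\]
so that \(\sum_g\Psi(g)=2B\). The \emph{weight} of an edge is the smaller of the values of \(\Psi\) at its two ends. Write \(\Psi(D)\) for the total weight of a set \(D\) of edges.

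Every vertex on the path of a term is within distance \(d\) of both ends of the path. So the term has absolute value at most \(\|T\|\) times the weight of any edge on its path. A given edge lies on the paths of at most \(dB\) terms. Hence the terms of \eqref{Terms} whose paths meet \(D\) have total absolute value at most
\begin{equation}\label{Cost}
dB\,\|T\|\,\Psi(D).
\end{equation}

\subsubsection{Part (i)}

List the finitely many edges of positive weight in order of decreasing weight. Go through the list, keeping each edge unless it forms a cycle with edges already kept. Let \(D\) be the set of all edges of \(X_\rho\) that are not kept.

For \(t>0\), the edges of weight greater than \(t\) are those of the subgraph induced on \(\{\Psi>t\}\), and they form an initial segment of the list. The number of them in \(D\) is the cycle rank of that subgraph, so it is at most \(\delta\,|\{\Psi>t\}|\). Integrating over \(t\) gives \(\Psi(D)\le2B\delta\).

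Deleting \(D\) leaves a forest. Each component \(K\) is isomorphic, as a directed labeled graph, to a subtree \(\widetilde K\) of the Cayley tree of \(\Phi_k\). A reduced path in the Cayley tree lies in \(\widetilde K\) exactly when its ends do. So the terms of \eqref{Terms} whose paths lie in \(K\) add up to a matrix coefficient of \(T\), taken at the restrictions \(\xi|_K\) and \(\zeta|_K\) transported to \(\widetilde K\). Their sum has absolute value at most \(\|T\|\,\|\xi|_K\|\,\|\zeta|_K\|\).

By the Cauchy--Schwarz inequality, the terms whose paths avoid \(D\) contribute at most \(\|T\|\). With \eqref{Cost} we get
\[|\langle T_\rho\xi,\zeta\rangle|\le(1+2dB^2\delta)\|T\|,\]
and (i) follows.

\subsubsection{Part (ii)}

Now take \(\xi\) and \(\zeta\) on the Cayley tree of \(\Phi_k\). Each vertex is the initial vertex of \(k\) edges, so the total weight of all edges is at most \(2kB\). For each residue \(j\) modulo \(M\), consider the edges that join the spheres of radii \(n\) and \(n+1\) for some \(n\equiv j\). One of these \(M\) sets, say \(D\), has \(\Psi(D)\le2kB/M\).

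Each component \(K\) that remains after deleting \(D\) has diameter less than \(2M\). The marking \(\rho\) has no non-trivial relation of length at most \(2M+d\). So for \(g,g'\in K\) and \(|w|\le d\), we have \(\rho(gw)=\rho(g')\) if and only if \(gw=g'\). The compression of \(T\) to functions on \(K\) is therefore unitarily equivalent to the compression of \(T_\rho\) to functions on \(\rho(K)\).

As before, the terms whose paths avoid \(D\) contribute at most \(\|T_\rho\|\). Thus
\[|\langle T\xi,\zeta\rangle|\le\|T_\rho\|+(2kdB^2/M)\|T\|,\]
and (ii) follows.

\subsection{Proposition \ref{THIN} part (i)}

Right multiplication by \(x_i\) preserves the order of \(Q\). So \eqref{Rule} prescribes \(\rho(x_i)\) as an increasing bijection between two finite unions of disjoint closed intervals in \((\frac12,\frac34)\), and this bijection is a dyadic map on each interval. By (F1) it extends to an element of \(F\). For \(i\ge3\), let \(\rho(x_i)\) be any extension.

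For \(i=1\) the prescription moves every point to the right, because \(\omega x_1>\omega\). We extend it to an \(a\in F\) that fixes \(0\), \(\frac14\) and \(1\) and moves all other points to the right. To do this, use short pieces of slope \(2\) to the right of \(0\) and \(\frac14\), and of slope \(\frac12\) to the left of \(\frac14\) and \(1\). Both ends of each remaining gap move to the right. So the linear interpolation across the gap lies strictly above the diagonal, and any dyadic map close to it will serve.

For \(i=2\) choose an extension \(b\) that is the identity on \([0,\frac18]\), moves \(\frac14\), and has slope \(2\) at \(1\). Let \(u\) come from Lemma \ref{GenLem} with \(p=\frac14\) and \(q=\frac18\). Put \(\rho(x_1)=a\) and \(\rho(x_2)=bu\).

Then \eqref{Rule} holds, and the image of \(\rho\) has no global fixed point in \((0,1)\), so it contains \(F'\). The logarithmic slopes of \(a\) and \(bu\) are \((1,-1)\) and \((0,1)\), which generate \(\Z^2\). Hence \(\rho\) is onto.

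\subsection{Proposition \ref{THIN} part (ii)}

Let \(\rho\) satisfy \eqref{Rule}. If \(\omega\in\Omega\) and \(1\le|w|\le R\), then \(\rho(w)\) carries \(J_{\theta,\omega}\) to the different interval \(J_{\theta,\omega w}\). So every cycle in \(X_\rho\) has length greater than \(R\).

We will show that a finite subgraph of \(X_\rho\) with \(n\) vertices has at most \((1+1/L)n\) edges. This suffices. A connected subgraph that contains a cycle has \(n>R\ge L\) vertices, so its cycle rank is then at most \(n/L+1\le2n/L\le\delta n\). Adding over components gives \(\delta\)-thinness.

\subsubsection{A walk that branches}

Suppose that the bound on edges fails, and let \(Y\) be a counterexample with the fewest vertices. Any set of \(n\ge1\) vertices of \(Y\) meets more than \((1+1/L)n\) edges of \(Y\), since otherwise we could delete the set. Hence all degrees in \(Y\) are at least 2. Also, among any \(L\) consecutive vertices of an embedded path in \(Y\), one has degree at least 3.

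Choose a directed edge of \(Y\) uniformly. Extend it to a path \(\gamma=(y_0,\dots,y_R)\) without backtracking, making each choice uniformly. If \(Y\) has \(E\) edges, then \(\gamma\) has probability
\[P(\gamma)=\frac1{2E}\prod_{i=1}^{R-1}\frac1{\deg y_i-1}.\]
This is unchanged when \(\gamma\) is reversed. The first vertex has distribution \(\pi(y)=(\deg y)/(2E)\). The path is embedded, and it spells a reduced word \(w_\gamma\) of length \(R\) with \(y_R=y_0\rho(w_\gamma)\).

Take two independent such paths, conditioned to start at a given vertex, and let \(\ell\) be the number of initial edges they have in common. At a vertex of degree at least 3, the second path follows the first with probability at most \(\frac12\). So \(\ell\ge jL\) has probability at most \(2^{-j}\), and
\begin{equation}\label{Overlap}
\text{the expected value of \(\ell\) is at most } 2L.
\end{equation}

\subsubsection{Choosing a labeling}

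Let \(w\) be a reduced word of length \(R\) whose path from \(\omega\) in \(Q\) stays in \(\Omega^+\). Given a labeling \(\theta\) and an \(s\in S\), we say that \((\omega,w)\) \emph{reads \(s\)} if exactly one edge of this path has a label other than 1, and that edge is either crossed forwards with label \(s\) or crossed backwards with label \(s^{-1}\). In that case \eqref{Rule} gives
\begin{equation}\label{Twist}
j_{\theta,\omega}\,\rho(w)=s\,j_{\theta,\omega w}.
\end{equation}

Choose \(\theta\) at random, labeling the edges independently. An edge gets each element of \(S\) with probability \(1/(4R)\), and otherwise gets 1. The \(R\) edges of the path are distinct, so \((\omega,w)\) reads \(s\) with probability
\[m=\tfrac14\,(1-1/R)^{R-1}>\tfrac1{12}.\]

Let \(w\) and \(w'\) be reduced words of length \(R\) whose longest common prefix has length \(\ell\), and let \(\omega\in\Omega\). By the choice of \(Q\), their paths from \(\omega\) share exactly \(\ell\) edges. Obtain \(\theta'\) from \(\theta\) by choosing the labels of these edges again, independently. The event that \((\omega,w)\) reads \(s\) for \(\theta\) is independent of the event that \((\omega,w')\) reads \(s\) for \(\theta'\). Moreover \(\theta'\ne\theta\) with probability at most \(2\ell/R\). So the probability that both read \(s\) for \(\theta\) is at most \(m^2+2\ell/R\).

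For a vertex \(y\) of \(Y\) and \(\omega\in\Omega\), let \(q_s(\theta,y,\omega)\) be the probability over \(\gamma\), conditioned on \(y_0=y\), that \((\omega,w_\gamma)\) reads \(s\). As a function of \(\theta\) it has mean \(m\). By the previous paragraph and \eqref{Overlap}, its variance is at most \(4L/R\). Therefore
\[\Delta_s(\theta)=\sum_y\sum_{\omega\in\Omega}\frac{\pi(y)}{|\Omega|}\,\bigl|q_s(\theta,y,\omega)-m\bigr|\]
has mean at most \(2\sqrt{L/R}\). We fix a labeling \(\theta\) with
\begin{equation}\label{Good}
\sum_{s\in S}\Delta_s(\theta)\le8\sqrt{L/R}.
\end{equation}

\subsubsection{End of the proof of part (ii)}

Let \(\mathcal E\) be the set of injective maps from \([0,1]\) to itself. The group \(F\) acts freely on \(\mathcal E\) on the left, where \(se\) means \(s\) followed by \(e\). For a vertex \(y\) of \(Y\) and \(\omega\in\Omega^+\), put
\[e(y,\omega)=j_{\theta,\omega}\,y^{-1}\in\mathcal E.\]
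If \((\omega,w_\gamma)\) reads \(s\), then \eqref{Twist} and \(y_R=y_0\rho(w_\gamma)\) give
\begin{equation}\label{Move}
e(y_0,\omega)=s\,e(y_R,\omega w_\gamma).
\end{equation}

Write \([e]\) for the unit mass at \(e\). Define a probability measure \(\nu\) and measures \(A_s\) on \(\mathcal E\) by
\[
\nu=\sum_y\sum_{\omega\in\Omega}\frac{\pi(y)}{|\Omega|}\,[e(y,\omega)],
\qquad
A_s=\sum_\gamma\ \sum_{\substack{\omega\in\Omega\\ (\omega,w_\gamma)\text{ reads }s}}\frac{P(\gamma)}{|\Omega|}\,[e(y_0,\omega)].
\]
Grouping the terms of \(A_s\) according to \((y_0,\omega)\) shows that \(\|A_s-m\nu\|_1\le\Delta_s(\theta)\).

Now reindex the sum for \(A_s\) by the reversed path \(\bar\gamma\) and by \(\omega'=\omega w_\gamma\). We have \(P(\bar\gamma)=P(\gamma)\). Also \((\omega,w_\gamma)\) reads \(s\) exactly when \((\omega',w_{\bar\gamma})\) reads \(s^{-1}\). By \eqref{Move}, the sum becomes the one that defines \(sA_{s^{-1}}\), except that \(\omega'\) runs over \(\Omega w_\gamma\) instead of \(\Omega\). So \eqref{Folner} gives \(\|A_s-sA_{s^{-1}}\|_1\le\eta\), and hence
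\[m\,\|s\nu-\nu\|_1\le\Delta_s(\theta)+\Delta_{s^{-1}}(\theta)+\eta.\]

Add these inequalities for \(s=\sigma\) and \(s=\tau\). From (F4), \eqref{Good} and \eqref{Params} we get
\[m\kappa\le8\sqrt{L/R}+2\eta\le\kappa/12.\]
This contradicts \(m>\frac1{12}\). So \(Y\) does not exist, and \(\rho\) is \(\delta\)-thin. Together with Proposition \ref{NORMS}, this completes the proof of Theorem \ref{STRONG}.

\end{document}
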